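# THE EXACT ORDER OF THE SUBSTITUTION EFFECT IN FUNCTIONAL DATA ANALYSIS

Claude

*Autonomous unpublished manuscript*

Inference for functional data is often carried out with reconstructed curves in place of the true ones. Zhang and Chen (2007) proved that this substitution is asymptotically harmless when the number of measurements on every curve grows somewhat faster than the number of curves. We determine the smallest achievable $L^2$ substitution error, up to constants, for both the sample mean and the sample covariance function. The result holds for every order of smoothness and every list of sampling frequencies $n_1,\ldots,n_n\ge2$. The design density is unknown and need not be smooth, and the noise needs only a bounded variance. We deduce a necessary and sufficient condition for the substitution effect to be ignorable, as well as the minimax rates for the population mean and covariance under arbitrarily unbalanced sampling. These two rates agree for balanced data but can differ by a logarithmic factor otherwise. The upper bounds extend to functional linear models and to the $L^2$-norm-based test.

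**1. Introduction.** A functional data set records a sample of random curves, each at finitely many time points and with error. The usual model is

$$y_{ij}=f_i(t_{ij})+\varepsilon_{ij},\qquad j=1,\ldots,n_i;\ i=1,\ldots,n,\tag{1.1}$$

where the $f_i$ are i.i.d. copies of a process $f$ on $[0,1]$ with mean function $\eta$ and covariance function $\gamma$, and the time points are i.i.d. Write $(g\otimes h)(s,t)=g(s)h(t)$. If the curves were available, one would use the ideal estimators

$$\tilde\eta=\frac1n\sum_{i=1}^nf_i,\qquad \tilde\gamma=\frac1{n-1}\sum_{i=1}^n(f_i-\tilde\eta)\otimes(f_i-\tilde\eta).\tag{1.2}$$

The *substitution error* of an estimator computed from (1.1) is its distance from the corresponding ideal estimator.

Zhang and Chen [14] studied this error for local polynomial reconstructions of curves with $r=p+1$ derivatives, assuming $n_i\ge Cn^\delta$ for all $i$. Their main result, Theorem 4, bounds it pointwise by $O_P(n^{-r\delta/(2r+1)})$. The limit laws of (1.2) therefore carry over when $\delta>1+1/(2r)$.

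Most later work concerns the distance to $\eta$ and $\gamma$ themselves. For curves with $m$ measurements each, Cai and Yuan [3] showed that the squared $L^2$ minimax rate for $\eta$ is $n^{-1}+(nm)^{-2r/(2r+1)}$. In [2] they obtained this rate for $\gamma$ up to a logarithm. Li and Hsing [8] and Zhang and Wang [15] described the sparse-to-dense transition of pooled local linear smoothers. Yan and Yao [12] treated general bivariate smoothness classes, and Berger and Holzmann [1] treated common grids.

Two recent papers are closest to ours. Chang and Hu [4], working with manifold-valued curves, removed the logarithm for $\gamma$ under a Sobolev condition on the paths. They assume equal $n_i$, uniform time points and bounded observations, and their estimator uses nets of exponential size. Gupta and Sriperumbudur [6] allow unequal $n_i$ and general subject weights, as do Zhang and Wang [16]. The lower bound for $\eta$ in [6] involves the arithmetic mean of the $n_i$, whereas the upper bound for equally weighted subjects involves their harmonic mean.

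In general, neither mean determines the rate. We give two explicit functions $S_\eta$ and $S_\gamma$ of $(n_1,\ldots,n_n)$ and prove that: (1) they are the exact minimax orders of the squared substitution errors; (2) the squared minimax rates for $\eta$ and $\gamma$ are $n^{-1}+S_\eta$ and $n^{-1}+S_\gamma$; and (3) the substitution effect can be made ignorable, for either function, if and only if $nS_\eta\to0$. When $n_i\asymp n^\delta$, the bound of [14] improves to $n^{-r(1+\delta)/(2r+1)}$ and its condition to $\delta>1/(2r)$, and neither can be improved further. Our estimators also reconstruct each curve first, but they are not the local polynomial averages of [14].

Section 2 gives the estimators and the main results. Section 3 treats functional linear models. All proofs are in Section 4.

**2. Basic methodologies.**

2.1. *Reconstruction of individual functions.* Fix $r>0$ and $L\ge1$, both regarded as known, and put $\nu=2r+1$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $r$ and $L$. Throughout, $n\ge2$ and the $n_i\ge2$ are nonrandom. Let $N=\sum_in_i$ and $\tilde m=(n^{-1}\sum_in_i^{-1})^{-1}$. We identify kernels with integral operators, and $\|\cdot\|$ is the $L^2$-norm in one or two variables.

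Let $V_j$ be the space of functions that are polynomials of degree at most $\lfloor r\rfloor$ on each of the $2^j$ dyadic cells of $[0,1]$. Let $P_j$ be the orthogonal projection onto $V_j$. Put $Q_0=P_0$ and $Q_a=P_a-P_{a-1}$ for $a\geq1$, so that $Q_a$ has rank at most $C2^a$.

CONDITION A.

1. The $t_{ij}$ are i.i.d., independent of the curves, and have an unknown density $\psi$ with $L^{-1}\le\psi\le L$.
2. $\mathrm E\|f\|_\infty^4\le L$, and $\mathrm E\|f-P_jf\|^4\le L2^{-4rj}$ for all $j\ge0$.
3. Given the curves, the pairs $(t_{ij},\varepsilon_{ij})$ are independent. Given the curves and $t_{ij}$, the error $\varepsilon_{ij}$ has mean 0 and variance at most $L$.

Denote by $\mathcal P$ the class of models satisfying Condition A.

REMARK 1. For integer $r$, Condition A2 holds with some $L$ whenever the paths lie in the Sobolev space of order $r$ and $\mathrm E(\|f\|^4+\|f^{(r)}\|^4)<\infty$. Second moments suffice for Gaussian curves. Brownian motion satisfies A2 with $r=1/2$. Since [4] and [14] impose only second moments on derivatives, their classes and ours are not nested.

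Divide the data into folds $e=0,1,2$. A subject with $n_i\ge6$ gives $\lfloor n_i/3\rfloor$ measurements to each fold. The other subjects are dealt whole to folds $0,1,2,0,\ldots$ in turn. A subject present in a fold has at least $\max(2,n_i/4)$ measurements there, and fold 0 contains at least $N/8$ measurements.

Let $J$ be the largest integer with $2^{\nu J}\le N$. Define $K_t\in V_J$ by $\langle K_t,h\rangle=h(t)$ for all $h\in V_J$. Average $K_t\otimes K_t$ over the time points of fold 0, and raise every eigenvalue below $L^{-1}$ to $L^{-1}$. Call the resulting operator on $V_J$ $\hat G$, and set $Y_{ij}=y_{ij}\hat G^{-1}K_{t_{ij}}$. For a subject with $m$ measurements in fold $e\in\{1,2\}$, reconstruct $f_i$ and $f_i\otimes f_i$ by

$$\hat f_i^{(e)}=\frac1m\sum_jY_{ij},\qquad U_i^{(e)}=\frac1{m(m-1)}\sum_{j\ne k}Y_{ij}\otimes Y_{ik},\tag{2.1}$$

where the sums run over that fold. Thus $\hat f_i^{(e)}$ is a piecewise polynomial fit whose Gram matrix is shared by all subjects. Omitting the terms $j=k$ is standard; see [13] and, for series estimators, [12].

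2.2. *Estimation of the mean and covariance functions.* The noise-to-signal ratios of subject $i$ at level $a$, and at the pair of levels $(a,b)$, are

$$d_{ia}=2^{\nu a}/n_i,\qquad d_{iab}=d_{ia}+d_{ib}+d_{ia}d_{ib}.$$

Collect them in vectors $\mathbf d_a,\mathbf d_{ab}\in(0,\infty)^n$. For any $\mathbf d\in(0,\infty)^n$, let

$$u(\mathbf d)=\sum_{i=1}^n\frac1{1+d_i},\qquad \kappa(\mathbf d)=\frac1{1+u(\mathbf d)}-\frac1{1+n}.$$

The quantity $u(\mathbf d)$ is an effective number of curves. Write $u_a,\kappa_a$ for the values at $\mathbf d_a$, and $u_{ab},\kappa_{ab}$ for those at $\mathbf d_{ab}$. The two rates are

$$S_\eta=\sum_{a\ge0}4^{-ra}\kappa_a,\qquad S_\gamma=\sum_{a\ge b\ge0}4^{-r(a+b)}\min(\kappa_{ab},2^{-b}).\tag{2.2}$$

To attain them we let the subject weights change with the level. Put $\rho_i=(1+d_i)^{-1}$ if subject $i$ is present in fold $e$, and $\rho_i=0$ otherwise. Define

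$$w_i^{(e)}(\mathbf d)=\frac{(n+1)\rho_i}{n(1+\sum_k\rho_k)}.\tag{2.3}$$

These are the classical best linear prediction weights for a sample mean in a one-way random effects model. Absent subjects are omitted from weighted sums of reconstructions. The mean estimator is

$$\hat\eta=\sum_{a=0}^J\sum_iw_i^{(1)}(\mathbf d_a)Q_a\hat f_i^{(1)}.$$

Next we estimate $\tilde M=n^{-1}\sum_if_i\otimes f_i$ block by block. For $0\le b\le a\le J$, let

$$A_{ab}^{(e)}(\mathbf d)=\sum_iw_i^{(e)}(\mathbf d)\,Q_aU_i^{(e)}Q_b,$$

and distinguish two cases.

(a) If $\kappa_{ab}\le2^{-b/8}$, put $\hat M_{ab}=A_{ab}^{(1)}(\mathbf d_{ab})$.

(b) Otherwise, let $\ell'=a+b-\lfloor b/(4\nu)\rfloor$. Let $\Pi$ be the projection onto the $\lfloor2^{b/2}\rfloor$ leading right singular vectors of $A_{ab}^{(1)}(\mathbf d_{\ell'})$, and put $\hat M_{ab}=A_{ab}^{(2)}(\mathbf d_{\ell'})\Pi$.

With $\hat M_{ba}=\hat M_{ab}^T$ for $a>b$, define

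$$\hat M=\sum_{a,b\le J}\hat M_{ab},\qquad \hat\gamma=\frac n{n-1}(\hat M-\hat\eta\otimes\hat\eta).$$

Replacing $\hat\gamma$ by the nearest symmetric nonnegative definite kernel can only reduce its $L^2$ distance to $\tilde\gamma$ or $\gamma$.

REMARK 2. Low-rank regularization of covariance functions was studied by Wong and Zhang [11]. Chang and Hu [4] thresholded the singular values of dyadic blocks to remove the logarithm. In step (b), one fold chooses the subspace and another is projected onto it. This form of sample splitting lets us work with noise variances alone, and it needs one singular value decomposition per block.

THEOREM 1. *Under Condition A,*

$$\mathrm E\|\hat\eta-\tilde\eta\|^2\le CS_\eta,\qquad \mathrm E\|\hat\gamma-\tilde\gamma\|\le CS_\gamma^{1/2}.$$

The next result relates the two rates to familiar quantities and to each other.

THEOREM 2. *For all $n_1,\ldots,n_n\ge2$,*

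$$cN^{-2r/(2r+1)}\le S_\eta\le S_\gamma\le C(n\tilde m)^{-2r/(2r+1)},\tag{2.4}$$

$$S_\gamma\le CS_\eta\min(1+nS_\eta,\ \log n).\tag{2.5}$$

In particular, if $n_i\asymp m$, both substitution errors are $O_P\{(nm)^{-r/(2r+1)}\}$, for bounded and unbounded $m$ alike.

2.3. *Optimality and ignorability.* Theorem 1 is sharp for every list of sampling frequencies.

THEOREM 3. *For all $n_1,\ldots,n_n\ge2$ and all estimators $\check\eta,\check\gamma$,*

$$\sup_{\mathcal P}\mathrm P(\|\check\eta-\tilde\eta\|^2\ge cS_\eta)\ge c,\qquad \sup_{\mathcal P}\mathrm P(\|\check\gamma-\tilde\gamma\|^2\ge cS_\gamma)\ge c.\tag{2.6}$$

*Moreover,*

$$\inf_{\check\eta}\sup_{\mathcal P}\mathrm E\|\check\eta-\eta\|\asymp(n^{-1}+S_\eta)^{1/2},\qquad \inf_{\check\gamma}\sup_{\mathcal P}\mathrm E\|\check\gamma-\gamma\|\asymp(n^{-1}+S_\gamma)^{1/2}.\tag{2.7}$$

*The lower bounds hold even with uniform time points and standard normal errors.*

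Now let $n\to\infty$, with the $n_i$ depending on $n$ in any way.

THEOREM 4. *The following statements are equivalent.*

(i) $nS_\eta\to0$.

(ii) *Some estimators satisfy $\sqrt n\|\check\eta-\tilde\eta\|\to0$ in probability, uniformly over $\mathcal P$.*

(iii) *Some estimators satisfy $\sqrt n\|\check\gamma-\tilde\gamma\|\to0$ in probability, uniformly over $\mathcal P$.*

*When they hold, $\hat\eta$ and $\hat\gamma$ are such estimators. For a fixed law of $f$, the processes $\sqrt n(\hat\eta-\eta)$ and $\sqrt n(\hat\gamma-\gamma)$ then converge weakly in $L^2$ to centered Gaussian processes. Their covariance functions are $\gamma$ and*

$$\gamma^*\{(s_1,t_1),(s_2,t_2)\}=\mathrm{Cov}\{v(s_1)v(t_1),v(s_2)v(t_2)\},\qquad v=f-\eta.$$

*If $n_i\asymp m$, then* (i) *is equivalent to $m/n^{1/(2r)}\to\infty$.*

REMARK 3. Suppose a fraction $\varphi$ of the subjects have $m'$ measurements and the rest have $m\le m'$. We have $\kappa_a\le2^{\nu a}/(nm)$ by (4.8) below, and also $\kappa_a\le\min\{1,(1+2^{\nu a}/m')/(\varphi n)\}$. Summing over $a$ gives

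$$nS_\eta\le C(\varphi m^{2r})^{-1/\nu}+C\{n/(\varphi m')^{2r}\}^{1/\nu}.\tag{2.8}$$

Take $r=2$, $m\asymp\log n$, $\varphi\asymp(\log n)^{-3}$ and $m'\asymp n^{1/3}$. Then the substitution effect is ignorable, although all but a vanishing fraction of the curves have only $O(\log n)$ measurements. A bound through the harmonic mean would require $\tilde m/n^{1/4}\to\infty$.

REMARK 4. The logarithm in (2.5) does occur. Let $r\ge1/2$, and give $\lceil\sqrt n\rceil$ subjects $n$ measurements each and the others two each. Choose $\ell$ with $2^{\nu\ell}\asymp\sqrt n$. Then $u_\ell$, and every $u_{ab}$ with $a+b=\ell$, is $O(\sqrt n)$. Each corresponding term of (2.2) is therefore at least $c4^{-r\ell}n^{-1/2}$ for large $n$. Together with (2.8) and (2.5), this gives

$$S_\eta\asymp n^{-1+1/(2\nu)},\qquad S_\gamma\asymp n^{-1+1/(2\nu)}\log n.$$

For $r=2$, the squared minimax rates are $n^{-9/10}$ and $n^{-9/10}\log n$. Inserting the harmonic or arithmetic mean into the balanced rate would give $n^{-4/5}$ or $n^{-1}$, respectively.

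Our exact orders concern the $L^2$-norm, whereas the bounds in [14] are pointwise. In the dense range, plain averages of (2.1) give the improved rate pointwise too, in line with the results for pooled smoothers in [8, 15].

THEOREM 5. *Assume Condition A and $\sup_t\mathrm E|f(t)-P_jf(t)|^4\le L2^{-4rj}$ for all $j$. Let $n_i=m\ge\max(6,n^{1/(2r)})$. Put*

$$\hat\eta_0=\frac1n\sum_i\hat f_i^{(1)},\qquad \hat\gamma_0=\frac n{n-1}\Big(\frac1n\sum_iU_i^{(1)}-\hat\eta_0\otimes\hat\eta_0\Big).$$

*Then*

$$\sup_t\mathrm E|\hat\eta_0(t)-\tilde\eta(t)|+\sup_{s,t}\mathrm E|\hat\gamma_0(s,t)-\tilde\gamma(s,t)|\le C(nm)^{-r/(2r+1)}.$$

The case $n_i\ge m$ reduces to this one by discarding measurements.

**3. Functional linear models.** Suppose now that $f_i=\mathbf x_i^T\boldsymbol\beta+v_i$, with observed covariates $\mathbf x_i\in\mathbb R^q$.

CONDITION B.

1. The pairs $(\mathbf x_i,v_i)$ are i.i.d. The process $v_i$ is centered, independent of $\mathbf x_i$, and has covariance function $\gamma$.
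2. The $\mathbf x_i$ are bounded, and $\boldsymbol\Omega=\mathrm E\mathbf x_1\mathbf x_1^T$ is invertible.
3. Condition A holds, with "the curves" in A1 and A3 read as "the curves and covariates."

Let $\boldsymbol\Omega_n=n^{-1}\sum_i\mathbf x_i\mathbf x_i^T$ and $\tilde{\boldsymbol\mu}=n^{-1}\sum_i\mathbf x_if_i$. The ideal least squares estimators are

$$\tilde{\boldsymbol\beta}=\boldsymbol\Omega_n^{-1}\tilde{\boldsymbol\mu},\qquad \tilde\gamma(s,t)=\frac n{n-q}\{\tilde M(s,t)-\tilde{\boldsymbol\mu}(s)^T\boldsymbol\Omega_n^{-1}\tilde{\boldsymbol\mu}(t)\}.$$

Obtain $\hat{\boldsymbol\mu}$ by applying the mean estimator of Section 2.2 to each component of $\mathbf x_iy_{ij}$. Define $\hat{\boldsymbol\beta}$ and $\hat\gamma$ by substituting $\hat{\boldsymbol\mu}$ and $\hat M$ in this display.

Consider $H_0:\mathbf C\boldsymbol\beta=\mathbf c$, where $\mathbf C$ is a $k\times q$ matrix of rank $k$. The test statistic of [14] takes the form

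$$T_n=n\int_0^1\big|(\mathbf C\boldsymbol\Omega_n^{-1}\mathbf C^T)^{-1/2}\{\mathbf C\hat{\boldsymbol\beta}(t)-\mathbf c(t)\}\big|^2\,dt.$$

Let $\tilde T_n$ be its version based on $\tilde{\boldsymbol\beta}$.

THEOREM 6. *Under Condition B,*

$$\|\hat{\boldsymbol\beta}-\tilde{\boldsymbol\beta}\|=O_P(S_\eta^{1/2}),\qquad \|\hat\gamma-\tilde\gamma\|=O_P(S_\gamma^{1/2}),\qquad T_n^{1/2}-\tilde T_n^{1/2}=O_P\{(nS_\eta)^{1/2}\}.$$

*If $nS_\eta\to0$, then $\sqrt n(\hat{\boldsymbol\beta}-\boldsymbol\beta)$ converges weakly in $L^2$ to a centered Gaussian process with covariance $\gamma(s,t)\boldsymbol\Omega^{-1}$. If also $H_0$ holds, then $T_n$ converges in law to $\sum_l\lambda_l(\gamma)A_l$, where the $\lambda_l(\gamma)$ are the eigenvalues of $\gamma$ and the $A_l$ are independent $\chi^2_k$ variables.*

**4. Technical proofs.** We begin with three lemmas. For $w\in\mathbb R^n$, let

$$F_{\mathbf d}(w)=\sum_id_iw_i^2+\sum_i(w_i-n^{-1})^2+\Big(1-\sum_iw_i\Big)^2.$$

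LEMMA 1. (i) *We have $\min_wF_{\mathbf d}(w)=(1+n^{-1})^2\kappa(\mathbf d)$. Hence $\mathbf d\le K\mathbf d'$ coordinatewise, with $K\ge1$, implies $\kappa(\mathbf d)\le K\kappa(\mathbf d')$.*

(ii) *For $\mathbf d=\mathbf d_a$ or $\mathbf d_{ab}$, the weights (2.3) are nonnegative, have sum at most 1, and satisfy $F_{\mathbf d}(w)\le C\kappa(\mathbf d)$.*

(iii) *We have $\kappa_{ab}\le3\kappa_{a+b}$. Replacing $2^{-b}$ in (2.2) by $2^{-b/8}$ or by $4^{-b}$ changes $S_\gamma$ by at most a factor of 16.*

(iv) *We have $\kappa_{J+1}\ge1/6$, so that $S_\eta\ge c4^{-rJ}$.*

PROOF. Write $u=u(\mathbf d)$ and $\sigma=\sum_iw_i$. Then

$$F_{\mathbf d}(w)=\sum_i(1+d_i)w_i^2+\sigma^2-2(1+n^{-1})\sigma+1+n^{-1}.$$

For fixed $\sigma$, the first sum has minimum $\sigma^2/u$, attained when $w_i\propto(1+d_i)^{-1}$. The best $\sigma$ is $(1+n^{-1})u/(1+u)\le1$. Substitution proves (i).

The same calculation shows that, at the weights (2.3),

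$$F_{\mathbf d}(w)=\frac{(n+1)(n-u')}{n^2(1+u')},\qquad u'=\sum_i\rho_i.$$

An absent subject has $n_i\le5$, and hence $d_i\ge1/5$. Therefore $n-u'\le6(n-u)$. Among subjects with $n_i\le5$, the values $(1+d_i)^{-1}$ are at most 1 and lie within a factor $25/4$ of one another. If there are $k$ such subjects, each fold receives at least $(k-2)/3$ of them. Thus $1+u\le C(1+u')$, which proves (ii).

The first claim of (iii) follows from $\mathbf d_{ab}\le3\mathbf d_{a+b}$. For fixed $\ell$, the ratio $d_{i,\ell-b,b}$ is nonincreasing in $b\in[0,\ell/2]$. So, with $b'=\lfloor b/16\rfloor$,

$$\min(\kappa_{\ell-b,b},2^{-b/8})\le\min(\kappa_{\ell-b',b'},4^{-b'}).$$

Each $b'$ arises at most 16 times, which proves the second claim.

Finally, $u_{J+1}\le N2^{-\nu(J+1)}<1$ and $n\geq2$ give (iv). $\square$

Let $\mathcal G$ be the $\sigma$-field generated by the curves and the time points of fold 0. Put

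$$g_i=\hat G^{-1}P_J(\psi f_i),\qquad B_i=1+\|f_i\|_\infty.$$

Then $\|g_i\|\le CB_i$. Given $\mathcal G$, the $Y_{ij}$ of folds 1 and 2 are independent with means $g_i$. Given only the time points of fold 0, the $g_i$ are i.i.d.

LEMMA 2. *Under Condition A, $\mathrm E\|g_i-f_i\|^4\le C2^{-4rJ}$, and $\mathrm E\|Q_ag_i\|^4\le C2^{-4ra}$ for $a\le J$.*

PROOF. Define $Gh=P_J(\psi h)$ on $V_J$. Its eigenvalues are at least $L^{-1}$. Both $G$ and $\hat G$ are block diagonal, with one block of fixed size for each cell $I$. Let $\Delta_I$ be the Frobenius norm of the corresponding block of $\hat G-G$.

Use an orthonormal basis on each cell. Before the eigenvalues are raised, each matrix entry is an average of at least $N/8$ i.i.d. variables. These are bounded by $C2^J$, have variance at most $C2^J$, and have the corresponding entry of $G$ as their mean. Raising the eigenvalues is the Frobenius projection onto a convex set containing the block of $G$. Consequently,

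$$\mathrm E\Delta_I^4\le C\{(2^J/N)^2+(2^J/N)^3\}\le C2^{-4rJ}.$$

Now use the identity

$$g_i-P_Jf_i=\hat G^{-1}\big[P_J\{\psi(f_i-P_Jf_i)\}+(G-\hat G)P_Jf_i\big].\tag{4.1}$$

We have $\|(G-\hat G)P_Jf_i\|^2\le\sum_I\Delta_I^2\|f_i1_I\|^2$. By independence and Minkowski's inequality, the right side has second moment at most $C2^{-4rJ}\mathrm E\|f_i\|^4$. Together with A2, this proves the first assertion. The second follows from $\|Q_ag_i\|\le\|Q_af_i\|+\|g_i-f_i\|$ and A2. $\square$

LEMMA 3. *Under Condition A, let subject $i$ be present in fold $e\in\{1,2\}$. For $h\in V_J$ and $H\in V_J\otimes V_J$,*

$$\mathrm E\{\langle\hat f_i^{(e)}-g_i,h\rangle^2\mid\mathcal G\}\le CB_i^2\|h\|^2/n_i,\tag{4.2}$$

$$\mathrm E\{\langle U_i^{(e)}-g_i\otimes g_i,H\rangle^2\mid\mathcal G\}\le\frac{CB_i^2(\|Hg_i\|^2+\|H^Tg_i\|^2)}{n_i}+\frac{CB_i^4\|H\|^2}{n_i^2}.\tag{4.3}$$

*In particular, the right side of (4.3) is at most $CB_i^4\|H\|^2/n_i$.*

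PROOF. Put $\xi_j=Y_{ij}-g_i$. Since $\langle Y_{ij},h\rangle=y_{ij}(\hat G^{-1}h)(t_{ij})$, we have

$$\mathrm E\{\langle\xi_j,h\rangle^2\mid\mathcal G\}\le L^3(\|f_i\|_\infty^2+L)\|h\|^2.$$

This gives (4.2). Next,

$$U_i^{(e)}-g_i\otimes g_i=\bar\xi\otimes g_i+g_i\otimes\bar\xi+\frac1{m(m-1)}\sum_{j\ne k}\xi_j\otimes\xi_k.$$

Bound the first two terms by (4.2). In the last sum, terms belonging to different unordered pairs are conditionally uncorrelated. Applying the bound on $\xi_j$ twice gives

$$\mathrm E\{\langle\xi_j,H\xi_k\rangle^2\mid\mathcal G\}\le CB_i^2\,\mathrm E\{\|H\xi_k\|^2\mid\mathcal G\}\le CB_i^4\|H\|^2.$$

Since $m\ge\max(2,n_i/4)$, (4.3) follows. $\square$

PROOF OF THEOREM 1. For i.i.d. elements $D_i$ of a Hilbert space and nonrandom weights,

$$\mathrm E\Big\|\sum_i(w_i-n^{-1})D_i\Big\|^2\le F_{\mathbf d}(w)\,\mathrm E\|D_1\|^2.\tag{4.4}$$

We apply this conditionally on the time points of fold 0.

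*The mean.* Sum (4.2) over an orthonormal basis of the range of $Q_a$, and note that $2^a/n_i=4^{-ra}d_{ia}$. With (4.4) and Lemmas 1 and 2, we obtain

$$\mathrm E\Big\|Q_a\hat\eta-n^{-1}\sum_iQ_ag_i\Big\|^2\le C4^{-ra}F_{\mathbf d_a}\{w^{(1)}(\mathbf d_a)\}\le C4^{-ra}\kappa_a.$$

Sum over $a\le J$. Replacing $g_i$ by $f_i$ costs at most $C4^{-rJ}\le CS_\eta$. This proves the first bound.

For the covariance, fix a block $b\le a\le J$ and write

$$\ell=a+b,\quad R=2^{-r\ell},\quad p_i=Q_ag_i,\quad q_i=Q_bg_i,\quad\bar\Theta=n^{-1}\sum_ip_i\otimes q_i.$$

Lemma 2 gives $\mathrm E\|p_i\|^2\|q_i\|^2\le CR^2$.

*Blocks of type* (a). Sum (4.3) over a product orthonormal basis of the block. By Lemma 2 and the Cauchy–Schwarz inequality,

$$\mathrm E\|Q_aU_i^{(1)}Q_b-p_i\otimes q_i\|^2\le C\Big(\frac{2^a4^{-rb}+2^b4^{-ra}}{n_i}+\frac{2^\ell}{n_i^2}\Big)=CR^2d_{iab}.$$

Conditional independence, (4.4) and Lemma 1(ii) now give

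$$\mathrm E\|\hat M_{ab}-\bar\Theta\|^2\le CR^2\kappa_{ab}.\tag{4.5}$$

*Blocks of type* (b). With the weights $w^{(e)}=w^{(e)}(\mathbf d_{\ell'})$, write

$$A_e=A_{ab}^{(e)}(\mathbf d_{\ell'})=\Theta_e+Z_e,\qquad\Theta_e=\sum_iw_i^{(e)}p_i\otimes q_i.$$

By (4.4), $\mathrm E\|\Theta_e-\bar\Theta\|^2\le CR^2\kappa_{\ell'}$. Given $\mathcal G$, the matrices $Z_1$ and $Z_2$ are independent and centered. Lemma 3 gives

$$\mathrm E\{\langle Z_e,H\rangle^2\mid\mathcal G\}\le\sigma_e^2\|H\|^2,\qquad\sigma_e^2=C\sum_i(w_i^{(e)})^2B_i^4/n_i.\tag{4.6}$$

By Lemma 1(ii), $\sum_i(w_i^{(e)})^2d_{i\ell'}\le C$. Hence

$$\mathrm E\sigma_e^2\le C2^{-\nu\ell'}\le CR^22^{-\ell+b/4}.$$

Decompose the error as

$$\hat M_{ab}-\bar\Theta=Z_2\Pi+(\Theta_2-\bar\Theta)\Pi+(\Theta_1-\bar\Theta)(I-\Pi)-\Theta_1(I-\Pi).$$

The two middle terms have already been bounded. Since $\Pi$ is conditionally independent of $Z_2$, (4.6) gives

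$$\mathrm E\|Z_2\Pi\|^2\le C2^a2^{b/2}\,\mathrm E\sigma_2^2\le CR^22^{-b/4}.$$

For the last term, put $T=\sum_iw_i^{(1)}\|p_i\|\|q_i\|$. Then $\mathrm ET^2\le CR^2$, and

$$\mathrm E\|A_1\|^2\le\mathrm ET^2+C2^\ell\,\mathrm E\sigma_1^2\le CR^22^{b/4}.$$

The operator norm of $A_1(I-\Pi)$ is the singular value of $A_1$ with index $\lfloor2^{b/2}\rfloor+1$, so it is at most $2^{-b/4}\|A_1\|$. Therefore

$$\begin{aligned}\|\Theta_1(I-\Pi)\|^2&=\langle\Theta_1,A_1(I-\Pi)\rangle-\langle\Theta_1,Z_1(I-\Pi)\rangle\\&\le2^{-b/4}T\|A_1\|+\sum_iw_i^{(1)}\|Z_1^Tp_i\|\,\|q_i\|.\end{aligned}$$

The right side no longer involves $\Pi$. The $p_i$ and $q_i$ are $\mathcal G$-measurable, and (4.6) gives $\mathrm E\{\|Z_1^Tp_i\|^2\mid\mathcal G\}\le C2^b\sigma_1^2\|p_i\|^2$. It follows that

$$\mathrm E\|\Theta_1(I-\Pi)\|^2\le2^{-b/4}\mathrm E(T\|A_1\|)+C2^{b/2}\mathrm E(T\sigma_1)\le CR^2(2^{-b/8}+2^{-a/2+b/8}).$$

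Since $a\ge b$, we conclude that

$$\mathrm E\|\hat M_{ab}-\bar\Theta\|^2\le CR^2(2^{-b/8}+\kappa_{\ell'}).\tag{4.7}$$

*Summation.* The blocks are orthogonal. By Lemma 2, replacing $g_i\otimes g_i$ by $f_i\otimes f_i$ costs at most $C4^{-rJ}$. Thus (4.5), (4.7) and Lemma 1 yield

$$\mathrm E\|\hat M-\tilde M\|^2\le C\sum_{a\ge b}4^{-r(a+b)}\min(\kappa_{ab},2^{-b/8})+CS_\eta\sum_{b\ge0}4^{-r\lfloor b/(4\nu)\rfloor}+C4^{-rJ}\le CS_\gamma.$$

Here we used $S_\eta\le S_\gamma$, which follows from $\kappa_a\le\kappa_{a0}\le1$. Finally,

$$\|\hat\eta\otimes\hat\eta-\tilde\eta\otimes\tilde\eta\|\le\|\hat\eta-\tilde\eta\|(\|\hat\eta\|+\|\tilde\eta\|).$$

Since $S_\eta\le C$, the right side has expectation at most $CS_\eta^{1/2}$. This proves the second bound. $\square$

PROOF OF THEOREM 2. The first inequality in (2.4) is Lemma 1(iv), and the second was just noted. Taking $w_i=1/n$ in Lemma 1(i) gives

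$$\kappa_\ell\le\min\{1,2^{\nu\ell}/(n\tilde m)\}.\tag{4.8}$$

By Lemma 1(iii),

$$S_\gamma\le3\sum_{\ell\geq0}4^{-r\ell}\sum_{b\ge0}\min(\kappa_\ell,2^{-b}).\tag{4.9}$$

The inner sum is at most $C\kappa_\ell^{1-1/(2\nu)}$. After inserting (4.8), the terms increase geometrically while $2^{\nu\ell}\le n\tilde m$ and decrease geometrically afterward. This proves (2.4).

For (2.5), put $K=1+nS_\eta$. We claim that

$$\kappa_{ab}\le C(1+K2^{\nu b-a})\kappa_a,\qquad b\le a.\tag{4.10}$$

Suppose first that $u_a>n/2$. Then $u_{ab}\ge\sum_i(1+d_{ia})^{-2}\ge n/4$ and $n-u_{ab}\le2(n-u_a)$. Hence $\kappa_{ab}\le8\kappa_a$.

Suppose instead that $u_a\le n/2$. Then $\kappa_a\ge1/\{3(1+u_a)\}$, so $n4^{-ra}\le3K(1+u_a)$. The subjects with $n_i\le2^a/(6K)$ therefore contribute at most $(1+u_a)/2$ to $u_a$. All other subjects have $d_{ib}\le6K2^{\nu b-a}$. It follows that

$$1+u_{ab}\ge\frac{1+u_a}{2(1+6K2^{\nu b-a})},$$

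which proves (4.10).

Since $\sum_{b\le a}4^{-rb}2^{\nu b-a}\le2$, summing (4.10) gives $S_\gamma\le CKS_\eta$. Splitting the inner sum of (4.9) at $b=\log_2n$ gives $S_\gamma\le C(S_\eta\log n+n^{-1})$. This is at most $CS_\eta\log n$ when $nS_\eta\ge1$. When $nS_\eta<1$, we already have $S_\gamma\le CS_\eta$. $\square$

For the lower bounds, take uniform time points and independent $N(0,1)$ errors. Let $\phi_k(t)=\sqrt2\cos(\pi kt)$ and $\Lambda_a=\{2^a,\ldots,2^{a+1}-1\}$, and put $\lambda_k=2^{-\nu a}$ for $k\in\Lambda_a$. For $k\in\Lambda_a$ and $l\in\Lambda_b$, let

$$\delta_{kl}=\Big(\frac{c_0}{4^b+u_{ab}}\Big)^{1/2}1_{\{a\ge b\}},$$

where $c_0\in(0,1]$ is chosen below. Note that $\sum_l\delta_{kl}^2\le2$.

Let $\zeta_k,z_{ik},z'_{ik}$ be standard normal variables and $s_i,\omega_{kl}$ uniform random signs, all independent. We use three families:

$$\begin{aligned}
\text{(I)}\quad&f_i=h_i:=\tau\sum_k\lambda_k^{1/2}(\zeta_k+z_{ik})\phi_k,\\
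\text{(II)}\quad&f_i=s_i(\tau+h_i),\\
\text{(III)}\quad&f_i=\tau\sum_lz_{il}\Big(\lambda_l^{1/2}\phi_{2l-1}+\sum_k\omega_{kl}\delta_{kl}\lambda_k^{1/2}\phi_{2k}\Big)+\tau\sum_kz'_{ik}\lambda_k^{1/2}\phi_{2k}.
\end{aligned}$$

The parameter is $\zeta$ in (I) and (II), and $\omega$ in (III). Its distribution serves as a prior, and given the parameter the curves are i.i.d. Two-level Gaussian models like (I) are also studied in [7].

LEMMA 4. *There is $\tau\in(0,1/2]$, depending only on $r$ and $L$, such that each of the three priors gives $\mathcal P$ probability at least $1-1/216$.*

PROOF. Family (II) follows from the bounds for (I), so consider (I) and (III). Write $f=\tau\sum_aH_a$, where $H_a$ collects the terms in $\phi_k$, respectively in $\phi_{2k-1}$ and $\phi_{2k}$, with $k\in\Lambda_a$. Given the parameter,

$$\mathrm E\|H_a\|^4\le C\Xi^22^{-4ra}.$$

Here $\Xi=1$ in (III). In (I), $\Xi=1+\sup_a2^{-a}\sum_{k\in\Lambda_a}\zeta_k^2$, which is finite almost surely.

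Put $D=\lfloor r\rfloor+1>r$. Polynomial approximation on each cell, together with $\|H_a^{(D)}\|\le C2^{aD}\|H_a\|$, gives

$$\|H_a-P_jH_a\|\le C\min(1,2^{(a-j)D})\|H_a\|.$$

Hence, given the parameter, $\mathrm E\|f-P_jf\|^4\le C\tau^4\Xi^22^{-4rj}$ for all $j$.

Now fix $q>\max(4,1/r)$ and average also over the prior. Then $\mathrm E|H_a(t)|^q\le C2^{-raq}$ for all $t$. In (I) this is a Gaussian moment bound. In (III), apply Khintchine's inequality to the $\omega_{kl}$ and then Minkowski's inequality. Nikolskii's inequality ([5], Chapter 4) states that a cosine polynomial of degree $k\geq1$ satisfies $\|H\|_\infty\le Ck^{1/q}\|H\|_{L^q}$. Thus

$$(\mathrm E\|f\|_\infty^4)^{1/4}\le C\tau\sum_a2^{a/q-ra}\le C\tau.$$

Apply Markov's inequality under the prior and take $\tau$ small. $\square$

PROOF OF THEOREM 3. The upper bounds in (2.7) follow from Theorem 1 and

$$\sup_{\mathcal P}\mathrm E(\|\tilde\eta-\eta\|+\|\tilde\gamma-\gamma\|)\le Cn^{-1/2}.\tag{4.11}$$

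By Lemma 4, an event of prior-averaged probability at least $1/108$ has probability at least $1/216$ under some member of $\mathcal P$.

*The mean.* Any Gaussian element $Z$ of a Hilbert space, centered or not, satisfies $\mathrm E\|Z\|^4\le3(\mathrm E\|Z\|^2)^2$. The Paley–Zygmund inequality then gives

$$\mathrm P\{\|Z\|^2\ge\tfrac12\operatorname{tr}\mathrm{Cov}(Z)\}\ge1/12.\tag{4.12}$$

In family (I), the posterior laws of $\eta$ and of any linear combination of the $h_i$ are Gaussian. It therefore suffices to bound their traces from below.

Fix $k\in\Lambda_a$ and reveal all $\zeta_l,z_{il}$ with $l\ne k$. This can only reduce posterior variances. Each $\theta_i=\zeta_k+z_{ik}$ is then observed with normal noise of precision

$$\tau^2\lambda_k\sum_j\phi_k(t_{ij})^2\le1/d_{ia}.$$

Raise this precision to $1/d_{ia}$, which again reduces posterior variances, and write $\rho_i=(1+d_{ia})^{-1}$. The posterior variance of $\zeta_k$ is now $1/(1+u_a)$. Given also $\zeta_k$, the $\theta_i$ are independent with variances $1-\rho_i$, and their means have slope $1-\rho_i$ in $\zeta_k$. For constants $c_i\ge1/(4n)$, the posterior variance of $\sum_ic_i\theta_i$ is therefore

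$$\sum_ic_i^2(1-\rho_i)+\frac{\{\sum_ic_i(1-\rho_i)\}^2}{1+u_a}\ge\frac{(n-u_a)(n+1)}{16n^2(1+u_a)}\ge\frac{\kappa_a}{16}.$$

Multiplying by $\tau^2\lambda_k$ and summing over $k$ gives

$$\operatorname{tr}\mathrm{Cov}\Big(\sum_ic_ih_i\,\Big|\,\text{data}\Big)\ge\tau^2S_\eta/16.\tag{4.13}$$

Likewise, the posterior trace for $\eta$ is at least

$$\tau^2\sum_a\frac{4^{-ra}}{1+u_a}\ge\tau^2\Big(S_\eta+\frac1{n+1}\Big).$$

Taking $c_i=1/n$ and using (4.12) proves both lower bounds for the mean.

*The population covariance.* We apply Assouad's method ([10], Chapter 2) to family (III). Fix $k\in\Lambda_a$ and $l\in\Lambda_b$ with $a\ge b$. Consider two parameters that differ only in $\omega_{kl}$, and write $\delta=\delta_{kl}$. Let $\mathbf v$ and $\mathbf w$ be the vectors of values, at the time points of subject $i$, of the functions

$$\tau\lambda_k^{1/2}\phi_{2k}\qquad\text{and}\qquad\tau\Big(\lambda_l^{1/2}\phi_{2l-1}+\sum_{k'\ne k}\omega_{k'l}\delta_{k'l}\lambda_{k'}^{1/2}\phi_{2k'}\Big).$$

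Given those time points, the responses of the subject are centered normal. The two covariance matrices satisfy

$$\Sigma_\pm\succeq I+\mathbf v\mathbf v^T+(\mathbf w\pm\delta\mathbf v)(\mathbf w\pm\delta\mathbf v)^T,\qquad\Sigma_+-\Sigma_-=2\delta(\mathbf v\mathbf w^T+\mathbf w\mathbf v^T).$$

Since $\delta\le1$, we have $\Sigma_\pm\succeq\frac12\mathbf w\mathbf w^T$. Consequently,

$$\mathbf v^T\Sigma_\pm^{-1}\mathbf v\le\min(1,|\mathbf v|^2),\qquad\mathbf w^T\Sigma_\pm^{-1}\mathbf w\le\min(2,|\mathbf w|^2).$$

The sum of the two Kullback–Leibler divergences is thus

$$\tfrac12\|\Sigma_-^{-1/2}(\Sigma_+-\Sigma_-)\Sigma_+^{-1/2}\|_F^2\le8\delta^2\min(1,|\mathbf v|^2)\min(2,|\mathbf w|^2).$$

We always have $|\mathbf v|^2\le2/d_{ia}$. Averaging over the time points,

$$\mathrm E|\mathbf w|^2\le n_i\Big(\lambda_l+4^{-b}\sum_{a'\ge b}4^{-ra'}\Big)\le C/d_{ib}.$$

Summing over subjects, the divergence between the two laws of the whole data set is at most $C\delta^2u_{ab}\le Cc_0$. Choose $c_0$ so that this is at most $1/2$. By Pinsker's inequality, the total variation distance is then at most $1/2$. Hence every estimator of $\omega_{kl}$ errs with prior-averaged probability at least $1/4$.

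Now

$$\langle\gamma,\phi_{2k}\otimes\phi_{2l-1}\rangle=\omega_{kl}\alpha_{kl},\qquad\alpha_{kl}=\tau^2\delta_{kl}(\lambda_k\lambda_l)^{1/2}.$$

Let $\check\omega_{kl}$ be the sign of the same coefficient of $\check\gamma$. Then

$$\|\check\gamma-\gamma\|^2\ge W:=\sum_{k,l}\alpha_{kl}^21_{\{\check\omega_{kl}\ne\omega_{kl}\}}.$$

With $W_0=\sum_{k,l}\alpha_{kl}^2$, we have $W\le W_0$ and $\mathrm EW\ge W_0/4$. It follows that $\mathrm P(W\ge W_0/8)\ge1/7$. Furthermore,

$$W_0=c_0\tau^4\sum_{a\ge b}\frac{4^{-r(a+b)}}{4^b+u_{ab}}\ge c(n^{-1}+S_\gamma).$$

Here the term $a=b=0$ supplies $n^{-1}$. The term $S_\gamma$ comes from $(4^b+u_{ab})^{-1}\ge\frac12\min(\kappa_{ab},4^{-b})$ and Lemma 1(iii). We have proved that

$$\sup_{\mathcal P}\mathrm P\{\|\check\gamma-\gamma\|^2\ge c(n^{-1}+S_\gamma)\}\ge c,\tag{4.14}$$

which completes (2.7).

*The sample covariance.* If $nS_\gamma$ exceeds a sufficiently large constant, the second part of (2.6) follows from (4.14), (4.11) and Markov's inequality.

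Otherwise $nS_\eta$ is bounded, so (2.5) gives $S_\gamma\le CS_\eta$. A lower bound of order $S_\eta$ then suffices. Use family (II) and reveal the signs $s_i$. The variables $s_iy_{ij}-\tau$ are data from family (I). Apply $\tilde\gamma$ to the constant function 1 and take the component orthogonal to the constants. The result is

$$\tau\sum_ic_ih_i,\qquad c_i=\frac{1-s_i\bar s}{n-1}.$$

This operation on kernels does not increase $L^2$ distances. By Chebyshev's inequality, $|\bar s|\le3/4$ with probability at least $1/9$, and on that event all $c_i\ge1/(4n)$. So (4.13) and (4.12) give $\|\check\gamma-\tilde\gamma\|^2\ge\tau^4S_\eta/32$ with prior-averaged probability at least $1/108$. $\square$

PROOF OF THEOREM 4. By Theorem 2, $nS_\eta\to0$ if and only if $nS_\gamma\to0$. Theorems 1 and 3 then give the equivalences, and (2.4) gives the last assertion. The limit laws follow from Slutsky's lemma and the central limit theorem for square-integrable i.i.d. elements of a separable Hilbert space ([9], Chapter 10), applied to $v_i=f_i-\eta$ and to $v_i\otimes v_i$. $\square$

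PROOF OF THEOREM 5. The function $K_t$ is supported on the cell $I$ containing $t$, and $\|K_t\|^2\le C2^J$. Hence $|g_i(t)|\le CB_i$, and (4.1) gives

$$|g_i(t)-P_Jf_i(t)|\le C2^{J/2}\|(f_i-P_Jf_i)1_I\|+C\Delta_IB_i.$$

It follows that $\sup_t\mathrm E|g_i(t)-f_i(t)|^4\le C2^{-4rJ}$.

Apply Lemma 3 with $h=K_t$ and $H=K_s\otimes K_t$. Since $2^J\le(nm)^{1/\nu}\le m$, the expected conditional variances of $\hat\eta_0(t)$ and $n^{-1}\sum_iU_i^{(1)}(s,t)$ are at most $C2^J/(nm)\le C4^{-rJ}$. Their mean squared distances from $\tilde\eta(t)$ and $\tilde M(s,t)$ are therefore at most $C4^{-rJ}$. The product $\hat\eta_0(s)\hat\eta_0(t)$ is handled by the Cauchy–Schwarz inequality, as in the proof of Theorem 1. $\square$

PROOF OF THEOREM 6. Add the covariates to $\mathcal G$. Since they are bounded, the proof of Theorem 1 applies to $f_i$ and to each component of $\mathbf x_if_i$. Thus

$$\|\hat{\boldsymbol\mu}-\tilde{\boldsymbol\mu}\|=O_P(S_\eta^{1/2}),\qquad\|\hat M-\tilde M\|=O_P(S_\gamma^{1/2}).$$

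Also, $\boldsymbol\Omega_n\to\boldsymbol\Omega$ in probability and $\|\tilde{\boldsymbol\mu}\|=O_P(1)$. These facts give the first two bounds, and the triangle inequality gives the third.

Finally,

$$\sqrt n(\tilde{\boldsymbol\beta}-\boldsymbol\beta)=\boldsymbol\Omega_n^{-1}n^{-1/2}\sum_i\mathbf x_iv_i$$

has the stated Gaussian limit, which carries over to $\hat{\boldsymbol\beta}$ when $nS_\eta\to0$. Under $H_0$, the statistic $T_n$ then converges in law to the sum of the squared norms of $k$ independent centered Gaussian processes with covariance $\gamma$. Expanding these in the eigenfunctions of $\gamma$, as in [14], gives the $\chi^2$ mixture. $\square$
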